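\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bY}{\bar{Y}}
\newcommand{\stocps}{\textsc{StochLoadBal$_p$}\xspace}

\title{Stochastic $\ell_p$ Load Balancing\\ via a Single Assignment LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic $\ell_p$ load balancing, jobs with independent random sizes must be assigned in advance to unrelated machines, so as to minimize the expected $\ell_p$-norm of the loads. Molinaro [SODA 19] gave an approximation algorithm whose ratio is a constant independent of $p$. Its analysis combines two sharp moment inequalities with the effective-size theory for stochastic makespan, and the algorithm reduces an exponential-size LP to a second LP that can be rounded.

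We give a short proof of this theorem for all $p\in[1,\infty]$. The idea is to let each \emph{job} choose the scale at which its effective size is measured, and to charge a linear cost for this choice. The result is one assignment LP, with one constraint per job and one per machine, to which Shmoys--Tardos rounding applies directly. The probabilistic analysis consists of three elementary lemmas. The only outside results used are the polynomial solvability of linear programs and the integrality of the bipartite matching polytope.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the \textsc{Stochastic $\ell_p$ Load Balancing Problem} (\stocps) consists of independent non-negative random variables $Y_{ij}$, where $Y_{ij}$ is the load that job $j\in[n]$ would put on machine $i\in[m]$. Before any of them is observed, we must partition the jobs into sets $J_1,\ldots,J_m$, one for each machine. The quantity to be minimized is
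\[
\E\,\|(S_1,\ldots,S_m)\|_p, \qquad\text{where } S_i=\sum_{j\in J_i}Y_{ij}.
\]
We denote its minimum by $\OPT$. For $p=\infty$ the objective is the expected makespan.

The usual approach replaces each random variable by a deterministic \emph{effective size}. Effective sizes depend on a scale parameter, and they are informative only if this parameter suits the load of the machine. Kleinberg, Rabani and Tardos~\cite{KRT} showed that a single scale gives a constant-factor approximation for makespan on identical machines. On unrelated machines the right scale varies from machine to machine and depends on the unknown optimal assignment. Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} overcame this with an LP that has a constraint for every subset of machines. From its solution they extract one scale per machine, and they round the resulting smaller LP. This gives a constant factor for $p=\infty$; by other means they obtained $O(p/\ln p)$ for finite $p$.

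Molinaro~\cite{Mol} then obtained a constant factor for all $p$. That proof uses Lata{\l}a's two-sided estimate of moments by $L$-functions~\cite{Lat} and a moment comparison theorem of Hitczenko and Montgomery-Smith~\cite{HM01} to derive a new family of multi-scale constraints. These are added to the subset constraints of~\cite{GKNS}, whose validity rests in turn on~\cite{KRT}. The LP is solved by the ellipsoid method, two scales are extracted for each machine, and a reduced LP is rounded.

We know of no other proof of this result. Ibrahimpur and Swamy~\cite{IS20} later obtained constant factors for $\mathrm{Top}_\ell$ norms, and for all monotone symmetric norms when jobs are Bernoulli. Their guarantees for general norms and distributions~\cite{IS20,IS22} grow with $m$.

\subsection{Our results and techniques}

We give a self-contained proof of the main theorem of~\cite{Mol}. It includes the case $p=\infty$, which is there quoted from~\cite{GKNS}.

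\begin{thm}[\cite{Mol}]\label{thm:main}
There is a universal constant $\rho$ such that, for every $p\in[1,\infty]$, \stocps has a deterministic polynomial-time $\rho$-approximation algorithm.
\end{thm}

The proof gives $\rho=2^{15}$; we have not tried to optimize this value.

\paragraph{One scale per job.} We never select a scale for a machine. Instead there are $O(\log m)$ scales, called \emph{levels}, and each job picks a machine and a level. Its effective size increases with the level $k$, and it pays $4^{-k}$ per unit of size. Every machine has constant capacity. The key observation (Lemma~\ref{lem:upper}) is that jobs of different levels can share a machine: if we add them in order of decreasing level, the payment of each job covers its marginal contribution to the objective. The choice of scales can therefore be left to the LP and its rounding, and neither subset constraints nor multi-scale constraints are needed.

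\paragraph{One family of sizes for all $p$.} Our sizes are $L$-functions, but level $k$ uses the exponent $\min\{k,p\}$ in place of $p$. The levels below $p$ do the work of the separate $\ell_\infty$ analysis in~\cite{Mol}. A single stopping-time argument (Lemma~\ref{lem:lower}) treats all levels, and replaces the results quoted there from~\cite{Lat,HM01,GKNS}.

\paragraph{Ideas taken from earlier work.} The $L$-function, and the comparison of a sum with a product that underlies it, are due to Lata{\l}a~\cite{Lat}. Using it for load balancing is due to~\cite{Mol}, and our prices $4^{-k}$ correspond to the weights $1/v_i$ in the multi-scale constraints there. Truncating jobs and charging the excess by its expectation comes from~\cite{KRT,GKNS}. Lemma~\ref{lem:lower} is a truncated form of Lata{\l}a's lower bound, which we prove by a first-passage argument in the style of Hoffmann-J{\o}rgensen~\cite{HJ}; see~\cite{HM99} for a short proof of the untruncated bound by decoupling. Lemma~\ref{lem:norm} is an estimate of a standard type, with analogues for makespan and $\mathrm{Top}_\ell$ norms in~\cite{KRT,IS20}. The rounding is that of Shmoys and Tardos~\cite{ST}. Letting jobs choose among geometrically priced options before this rounding is reminiscent of the interval-indexed LPs for deterministic completion-time scheduling~\cite{HSSW}.

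\subsection{Notation}

As in~\cite{Mol}, the input distributions have finite support and are listed explicitly. If $p\le p'$ and $1/p-1/p'\le 1/m$, then $\|z\|_{p'}\le\|z\|_p\le m^{1/m}\|z\|_{p'}\le 2\|z\|_{p'}$ for all $z\in\R^m$. So, losing a factor of~2, \emph{we assume from now on that $p$ is finite and rational}; in particular $p=\infty$ is replaced by $p=m$.

We write $x^+=\max\{x,0\}$, and $\bY=\min\{Y,1/4\}$ for the truncation of a random variable $Y$. For $x\ge0$ let
\[
\psi(x)=\min\{x,x^p\},\qquad
\Psi(x)=\int_0^x\min\{1,s^{p-1}\}\,ds=\frac{\min\{x,1\}^p}{p}+(x-1)^+ .
\]
Both functions are increasing, and $\Psi$ is 1-Lipschitz.

\section{The $L$-function with a price}\label{sec:one}

\begin{definition}
For an integer $k\ge1$, called a \emph{level}, let $q_k=\min\{k,p\}$ and $t_k=4^{-k/q_k}$. The \emph{size} and the \emph{cost} of a non-negative random variable $Y$ at level $k$ are
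\[
w_k(Y)=\frac1{q_k}\ln\E\Big(1+\frac{\bY}{t_k}\Big)^{q_k},
\qquad
c_k(Y)=4^{-k}\,w_k(Y)+\E(Y-\bY).
\]
\end{definition}

Note that $t_k\le 1/4$, with equality if $q_k<p$. As $k$ grows, $q_k$ does not decrease and $t_k$ does not increase. Since $w_k(Y)$ is the logarithm of the $L_{q_k}$-norm of $1+\bY/t_k$, it follows that
\begin{equation}\label{eq:mono}
0\le w_1(Y)\le w_2(Y)\le\cdots .
\end{equation}

In this section we look at one machine. Let $Y_1,\ldots,Y_r$ be independent non-negative random variables with sum $S$. For a level $k$, with $q=q_k$ and $t=t_k$, the \emph{level-$k$ products} are
\[
P_j=t\prod_{l\le j}\Big(1+\frac{\bY_l}{t}\Big),\qquad j=0,\ldots,r .
\]
Thus $P_0=t$. Using independence and $t^q=4^{-k}$ for the second identity, we have
\begin{equation}\label{eq:P}
P_j-P_{j-1}=\frac{P_{j-1}}{t}\,\bY_j\ \ge\ \bY_j,
\qquad\qquad
\E P_j^q=4^{-k}\exp\Big(q\sum_{l\le j}w_k(Y_l)\Big).
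\end{equation}

We first show that the costs pay for the load, however the levels are mixed.

\begin{lemma}\label{lem:upper}
Let $k_1,\ldots,k_r$ be any levels, and suppose that $\sum_j w_{k_j}(Y_j)\le\ln L$. Then
\[
\E\,\Psi(S/L)\le\sum_j c_{k_j}(Y_j).
\]
\end{lemma}

\begin{proof}
Order the variables so that $k_1\ge\cdots\ge k_r$, and let $R_j=\bY_1+\cdots+\bY_j$. Fix $j$, write $k=k_j$, $q=q_k$ and $w=w_k(Y_j)$, and consider the level-$k$ products. By~\eqref{eq:P} we have $R_{j-1}\le P_{j-1}$ and $R_j-R_{j-1}\le P_j-P_{j-1}$. Since $1\le q\le p$, the derivative $\Psi'(s)$ is at most the non-decreasing function $s^{q-1}$. Hence
\[
\Psi(R_j/L)-\Psi(R_{j-1}/L)
\le\int_{R_{j-1}/L}^{R_j/L}s^{q-1}\,ds
\le\int_{P_{j-1}/L}^{P_j/L}s^{q-1}\,ds
=\frac{P_j^q-P_{j-1}^q}{qL^q}.
\]
By the ordering and~\eqref{eq:mono}, $\sum_{l\le j}w_k(Y_l)\le\sum_{l\le j}w_{k_l}(Y_l)\le\ln L$. So~\eqref{eq:P} gives
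\[
\E P_j^q-\E P_{j-1}^q=(1-e^{-qw})\,\E P_j^q\le qw\cdot4^{-k}L^q .
\]
The $j$-th increment of $\Psi$ therefore has expectation at most $4^{-k_j}w_{k_j}(Y_j)$. Summing over $j$, we get $\E\Psi(R_r/L)\le\sum_j4^{-k_j}w_{k_j}(Y_j)$. Finally, $\Psi(S/L)\le\Psi(R_r/L)+\sum_j(Y_j-\bY_j)$, because $\Psi$ is 1-Lipschitz and $L\ge1$.
\end{proof}

In the other direction, if the jobs do not fit at level $k$, then their load is worth the price of that level.

\begin{lemma}\label{lem:lower}
If $\sum_j w_k(Y_j)>\ln4$, then $4^{-k}\le2\,\E\,\psi(8S)$.
\end{lemma}

\begin{proof}
Write $q=q_k$ and $t=t_k$, and consider the level-$k$ products. Let $\tau$ be the first index $j$ with $P_j>2t$, and $\tau=\infty$ if there is none. We claim that
\begin{equation}\label{eq:stop}
P_\tau^q\le\psi(8S)\qquad\text{whenever }\tau<\infty .
\end{equation}
By~\eqref{eq:P}, $P_j-P_{j-1}\le2\bY_j$ for all $1\le j\le\tau$. The last of these inequalities gives $P_\tau\le2t+2\bY_\tau\le1$. Their sum gives $P_\tau\le t+2S\le P_\tau/2+2S$, that is, $P_\tau\le4S$. If $q=p$, then $P_\tau^q=\psi(P_\tau)\le\psi(8S)$. If $q<p$, then $t=1/4$, so $8S\ge2P_\tau>1$ and $\psi(8S)>1\ge P_\tau^q$. This proves~\eqref{eq:stop}.

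Let $M=\exp\big(q\sum_jw_k(Y_j)\big)$. The ratio $P_r/P_j$ is independent of $Y_1,\ldots,Y_j$, and $\E(P_r/P_j)^q\le M$. Also, $P_r\le 2t$ when $\tau=\infty$. Splitting according to the value of $\tau$, we obtain
\[
4^{-k}M=\E P_r^q
\le(2t)^q+M\sum_{j=1}^r\E\big[P_j^q\,\one(\tau=j)\big]
\le 4^{-k}2^q+M\,\E\psi(8S).
\]
By hypothesis $M>4^q\ge2\cdot2^q$, so dividing by $M$ gives $4^{-k}\le4^{-k}/2+\E\psi(8S)$.
\end{proof}

\begin{cor}\label{cor:level}
Suppose that $\E S\le1/4$. For every integer $K\ge1$ there is a level $k\in[K]$ with
\[
\sum_jw_k(Y_j)\le\ln4
\qquad\text{and}\qquad
\sum_jc_k(Y_j)\le12\,\E\psi(8S)+2\cdot4^{-K}.
\]
\end{cor}

\begin{proof}
Level 1 satisfies the first inequality, since $\sum_jw_1(Y_j)=\sum_j\ln(1+4\E\bY_j)\le4\E S\le1$. Let $k$ be the largest level in $[K]$ that satisfies it. Either $k=K$ or Lemma~\ref{lem:lower} applies to level $k+1$, and in both cases $4^{-k}\le8\,\E\psi(8S)+4^{-K}$. Moreover, $\sum_j(Y_j-\bY_j)\le S\cdot\one(S>1/4)\le\psi(8S)/8$. Therefore
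\[
\sum_jc_k(Y_j)\le4^{-k}\ln4+\tfrac18\E\psi(8S)\le\big(8\ln4+\tfrac18\big)\E\psi(8S)+4^{-K}\ln4 .\qedhere
\]
\end{proof}

\section{From one machine to the expected $\ell_p$-norm}\label{sec:norm}

The next lemma compares the norm with sums over the coordinates.

\begin{lemma}\label{lem:norm}
Let $Z=(Z_1,\ldots,Z_m)$ have independent non-negative coordinates.
\begin{enumerate}
\item[(a)] $\E\|Z\|_p\le1+\sum_i\E\Psi(Z_i)$.
\item[(b)] If $\E\|Z\|_p\le1/2$, then $\sum_i\E\psi(Z_i)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the triangle inequality and the bound $y^{1/p}\le1+y/p$,
\[
\|Z\|_p\le\Big(\sum_i\min\{Z_i,1\}^p\Big)^{1/p}+\sum_i(Z_i-1)^+\le1+\sum_i\Psi(Z_i).
\]

(b) Let $A_i$ be the event that $\sum_{l<i}Z_l^p\le1$. It is independent of $Z_i$, and $\Pr(A_i)\ge\Pr(\|Z\|_p\le1)\ge1/2$ by Markov's inequality. These events decrease with $i$, and $A_1$ always holds. If $h$ is the last index in $[m]$ for which $A_h$ holds, then
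\[
\sum_i\psi(Z_i)\one(A_i)=\sum_{i\le h}\psi(Z_i)\le\sum_{i<h}Z_i^p+Z_h\le2\|Z\|_p ,
\]
where the last step uses $y\le y^{1/p}$ for $y\in[0,1]$. Taking expectations gives $\frac12\sum_i\E\psi(Z_i)\le1$.
\end{proof}

We can now pass to a deterministic problem. Fix $K=\lceil\log_4(2m)\rceil$. A \emph{leveled assignment} chooses for each job $j$ a machine $i\in[m]$ and a level $k\in[K]$. This choice puts size $w_{ijk}=w_k(Y_{ij})$ on machine $i$ and costs $c_{ijk}=c_k(Y_{ij})$. From here on, $S=(S_1,\ldots,S_m)$ denotes the vector of machine loads, which does not depend on the levels.

\begin{thm}\label{thm:reduction}
\leavevmode
\begin{enumerate}
\item[(a)] If a leveled assignment has total size at most $B$ on every machine and total cost at most $C$, then $\E\|S\|_p\le e^B(1+C)$.
\item[(b)] If an assignment has $\E\|S\|_p\le1/16$, then its jobs can be given levels so that the total size on every machine is at most $\ln4$ and the total cost is at most $25$.
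\end{enumerate}
\end{thm}

\begin{proof}
(a) Applying Lemma~\ref{lem:upper} to each machine with $L=e^B$ gives $\sum_i\E\Psi(S_i/L)\le C$. Now use Lemma~\ref{lem:norm}(a) with $Z=S/L$.

(b) Every machine has $\E S_i\le1/16$, so we can give all its jobs the level provided by Corollary~\ref{cor:level}. By Lemma~\ref{lem:norm}(b) with $Z=8S$, the total cost is at most $12\sum_i\E\psi(8S_i)+2m4^{-K}\le24+1$.
\end{proof}

\section{The algorithm and its analysis}\label{sec:alg}

The algorithm scales the instance, solves the natural LP for leveled assignments, and rounds the solution.

\subsection{The LP}

Let $B=\ln4$. Call a triple $(i,j,k)$ an \emph{option} if $w_{ijk}\le B$. The LP has a variable $x_{ijk}\ge0$ for each option:
\begin{equation}\label{eq:LP}
\begin{aligned}
\min\quad&\sum_{i,j,k}c_{ijk}\,x_{ijk}\\
\text{s.t.}\quad&\sum_{i,k}x_{ijk}=1&&\forall j\in[n],\\
&\sum_{j,k}w_{ijk}\,x_{ijk}\le B&&\forall i\in[m].
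\end{aligned}
\end{equation}
Sizes are non-negative, so the leveled assignment of Theorem~\ref{thm:reduction}(b) uses only options. Hence, if $\OPT\le1/16$, the LP is feasible and has value at most $25$.

\subsection{Rounding the LP}

This is the LP of the \textsc{Generalized Assignment Problem}, except that a job may have several options on one machine. The rounding of Shmoys and Tardos is unaffected by this, and we repeat their argument for completeness.

\begin{lemma}[after~\cite{ST}]\label{lem:round}
Given a feasible solution $x$ of~\eqref{eq:LP}, one can find in polynomial time a leveled assignment that costs no more than $x$ and has total size at most $2B$ on every machine.
\end{lemma}

\begin{proof}
For each machine, sort its options by non-increasing size and lay them out as consecutive intervals of lengths $x_{ijk}$, starting at $0$. Cut the line at the integers into unit \emph{slots}, of which only the last can be partly filled. Form a bipartite multigraph between jobs and slots: each piece of the interval of $(i,j,k)$ gives an edge of cost $c_{ijk}$ from job $j$ to the slot containing that piece. The lengths of the pieces form a fractional matching that saturates every job and has the same cost as $x$. By integrality of the bipartite matching polytope, a minimum-cost matching that saturates every job costs no more. Give each job the option of its matching edge.

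On any machine, the option chosen in the first slot has size at most $B$. An option chosen in slot $s+1$ is no larger than any option in slot $s$, which is full. So its size is at most the contribution of slot $s$ to $\sum_{j,k}w_{ijk}x_{ijk}$. These contributions add up to at most $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Lambda=\sum_j\min_i\E Y_{ij}$, the optimal value for the $\ell_1$-norm. If $\Lambda=0$, the problem is trivial. Otherwise, $\|z\|_1/m\le\|z\|_p\le\|z\|_1$ gives $\Lambda/m\le\OPT\le\Lambda$. So one of the numbers $T=\Lambda2^{-s}$, for $s=0,\ldots,\lceil\log_2m\rceil$, lies in $[\OPT,2\OPT]$.

For each such $T$, divide all the $Y_{ij}$ by $16T$ and solve~\eqref{eq:LP}. Keep the smallest $T$ for which the LP is feasible with value at most $25$. Every candidate that is at least $\OPT$ passes this test, so $T\le2\OPT$. Round the LP solution by Lemma~\ref{lem:round} and discard the levels. By Theorem~\ref{thm:reduction}(a), in the scaled instance
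\begin{equation}\label{eq:final}
\E\|S\|_p\le e^{2B}(1+25)=416 .
\end{equation}
In the original instance this is $416\cdot16T\le416\cdot32\,\OPT$. Working with finite precision changes $416$ to at most $425$ (Appendix~\ref{app:precision}), so the ratio is below $2^{14}$. With the factor of 2 lost in making $p$ finite and rational, it is below $2^{15}$.
\end{proof}

\begin{thebibliography}{HSSW97}

\bibitem[GKNS21]{GKNS}
A.~Gupta, A.~Kumar, V.~Nagarajan and X.~Shen.
Stochastic load balancing on unrelated machines.
\emph{Mathematics of Operations Research} 46, 2021. Preliminary version in SODA 2018. arXiv:1904.07271.

\bibitem[HSSW97]{HSSW}
L.~A.~Hall, A.~S.~Schulz, D.~B.~Shmoys and J.~Wein.
Scheduling to minimize average completion time: off-line and on-line approximation algorithms.
\emph{Mathematics of Operations Research} 22:513--544, 1997.

\bibitem[HM99]{HM99}
P.~Hitczenko and S.~Montgomery-Smith.
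A note on sums of independent random variables.
In \emph{Advances in Stochastic Inequalities}, Contemporary Mathematics 234, AMS, 1999. arXiv:math/9804068.

\bibitem[HM01]{HM01}
P.~Hitczenko and S.~Montgomery-Smith.
Measuring the magnitude of sums of independent random variables.
\emph{Annals of Probability} 29:447--466, 2001.

\bibitem[HJ74]{HJ}
J.~Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
\emph{Studia Mathematica} 52:159--186, 1974.

\bibitem[IS20]{IS20}
S.~Ibrahimpur and C.~Swamy.
Approximation algorithms for stochastic minimum-norm combinatorial optimization.
In \emph{FOCS}, 2020. arXiv:2010.05127.

\bibitem[IS22]{IS22}
S.~Ibrahimpur and C.~Swamy.
A simple approximation algorithm for vector scheduling and applications to stochastic min-norm load balancing.
In \emph{SOSA}, 2022. arXiv:2111.07244.

\bibitem[KRT00]{KRT}
J.~Kleinberg, Y.~Rabani and \'E.~Tardos.
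Allocating bandwidth for bursty connections.
\emph{SIAM Journal on Computing} 30:191--217, 2000.

\bibitem[Lat97]{Lat}
R.~Lata{\l}a.
Estimation of moments of sums of independent real random variables.
\emph{Annals of Probability} 25:1502--1513, 1997.

\bibitem[Mol19]{Mol}
M.~Molinaro.
Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method.
In \emph{SODA}, 2019. arXiv:1810.05245.

\bibitem[ST93]{ST}
D.~B.~Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming} 62:461--474, 1993.

\end{thebibliography}

\appendix

\section{Working with finite precision}\label{app:precision}

The coefficients of~\eqref{eq:LP} may be irrational. They are given by explicit formulas with $1\le q_k\le K$ and $1/t_k\le4^K\le8m$. So in polynomial time we can compute non-negative rational lower estimates of all $w_{ijk}$ and $c_{ijk}$, each with additive error at most $1/(100n)$. Use these estimates throughout Section~\ref{sec:alg}, and take $B=1.39>\ln4$.

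The leveled assignment of Theorem~\ref{thm:reduction}(b) remains feasible, with estimated cost at most $25$. Lemma~\ref{lem:round} holds for any non-negative coefficients. Its output consists of $n$ options, so it has true size at most $2B+0.01=2.79$ on every machine and true cost at most $25.01$. By Theorem~\ref{thm:reduction}(a), the bound~\eqref{eq:final} becomes $e^{2.79}\cdot26.01<425$.

\end{document}
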